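\documentclass[10pt,onecolumn,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}}

\begin{document}

\title{The Volume of a Metric Ball in the Grassmann Manifold from Archimedes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the formula of Dai, Liu and Rider for the volume of a chordal ball of radius at most one in a real or complex Grassmann manifold. The earlier proof passes through the joint density of the principal angles and an integral of Selberg type. The present one uses only the projection of a sphere and the freedom to reorder a random orthonormal basis. In the complex case, Archimedes' theorem shows that a certain density does not depend on the last basis vector. By symmetry it depends on none of them, and the problem reduces to the volume of a Euclidean ball. The proof covers all dimensions and both fields, with explicit constants. The formula for planes of unequal dimensions and the quantization bounds are recovered as consequences.
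\end{abstract}

\section{Introduction}

Let $\LL$ be $\RR$ or $\CC$, and put $\beta=1$ or $\beta=2$ accordingly. The $p$-dimensional subspaces of $\LL^n$, called planes, form the \emph{Grassmann manifold} $\Gr_{n,p}(\LL)$, whose real dimension is $t=\beta p(n-p)$. Its finite subsets serve as signal constellations and as feedback codebooks in multi-antenna (MIMO) communications.

Suppose that the columns of $\mathbf P$ and $\mathbf Q$ are orthonormal bases of two planes $P$ and $Q$. The singular values of $\mathbf P^\dagger\mathbf Q$ are the cosines of the principal angles $\theta_1,\dots,\theta_p$, and the \emph{chordal distance} is given by
\begin{equation}
d_c^2(P,Q)=\sum_{i=1}^p\sin^2\theta_i=p-\|\mathbf P^\dagger\mathbf Q\|^2,\label{eq:dc}
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. Let $\mu$ be the probability measure on $\Gr_{n,p}(\LL)$ that is invariant under the orthogonal or unitary group, and let $B(\delta)$ be a closed ball of radius $\delta$. Its volume $\mu(B(\delta))$ is the same for every center. This volume controls both the size of a code with prescribed minimum distance and the \emph{distortion rate function}
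\[
D^*(K)=\inf_{|\mathcal C|=K}\ \mathrm E_Q\Big[\min_{P\in\mathcal C}d_c^2(P,Q)\Big],\qquad Q\sim\mu .
\]

The volume was found for complex lines in \cite{MSEA}, and asymptotically for fixed $p$ and large $n$ in \cite{BN}. Dai, Liu and Rider stated a formula for all $n$, $p$ and $\delta\le1$ in \cite[Theorem~1]{DLR05} and proved it in \cite{DLR08}. They start from the joint density of the principal angles \cite{James}, which turns the volume into a $p$-fold integral of Selberg type. The same density underlies the treatment of larger radii in \cite{PWTC}. Comparison with a ball in the tangent space gives the leading term \cite{Henkel,PWTH}, but does not show that this term is exact over $\CC$. The authors of \cite{PWTH} take the exactness from \cite{DLR08} and point out its resemblance to the formula for the area of a spherical cap.

Two other lines of work are close to this paper. The first concerns the density of a block of a Haar matrix, which is known to be a power of a determinant \cite{Khatri,Eaton,ZS,Collins,Forrester}. For example, Forrester \cite{Forrester} derives it from a matrix delta function and an integral of Ingham--Siegel type. The second is Lu's symplectic embedding of the matrix ball into $\Gr_{n,p}(\CC)$ \cite[Lemma~4.1]{Lu}. Once normalized, the first result implies the volume formula and the second implies its complex case. Neither is assumed here.

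This paper proves the volume formula from one calculus fact about spheres. Drawing a random basis one vector at a time is classical, and the substitution $\mathbf z_k=\mathbf S_k^{1/2}\mathbf w_k$ used below is the one by which Hua integrates over the matrix ball \cite[Ch.~II]{Hua}. The formulas obtained are all known. The contribution is the short route to them, in which a symmetry argument leaves a density to be evaluated only at the origin. The closed form is reached with no eigenvalue density, Selberg integral, Wishart law or differential geometry of $\Gr_{n,p}(\LL)$.

\section{Metric Balls in $\Gr_{n,p}(\LL)$}

This section states and proves the volume formula. Let $A(d)=2\pi^{d/2}/\Gamma(d/2)$ be the area of the unit sphere in $\RR^d$, so that $A(1)=2$. Let $\omega_d=\pi^{d/2}/\Gamma(1+d/2)$ be the volume of the unit ball.

\begin{thm}[Dai, Liu and Rider]\label{thm:vol}
Let $1\le p\le n$, $t=\beta p(n-p)$ and $0<\delta\le1$. Then
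\begin{equation}
\mu(B(\delta))=\begin{cases}
c_{n,p,1}\,\delta^{t}\big(1+O(\delta^2)\big)&\text{if }\LL=\RR,\\
c_{n,p,2}\,\delta^{t}&\text{if }\LL=\CC,
\end{cases}\label{eq:vol}
\end{equation}
where the implied constant depends only on $n$ and $p$, and
\begin{equation}
c_{n,p,\beta}=\frac1{\Gamma(1+t/2)}\prod_{k=1}^p
\frac{\Gamma\big(\beta(n-k+1)/2\big)}{\Gamma\big(\beta(p-k+1)/2\big)}.\label{eq:c}
\end{equation}
\end{thm}

The error $O(\delta^2)$ implies the error $o(\delta)$ stated in \cite{DLR05}. To compare the constants, write the product in (\ref{eq:c}) as $g_n/(g_pg_{n-p})$, where $g_j=\prod_{i=1}^j\Gamma(\beta i/2)$. Thus $p$ may be replaced by $s=\min(p,n-p)$, and
\[
c_{n,p,2}=\frac1{(np-p^2)!}\prod_{k=1}^s\frac{(n-k)!}{(s-k)!},
\]
as in \cite{DLR05}. The real constant is left there as an unevaluated integral. The Appendix converts (\ref{eq:c}) to that form and is not used elsewhere.

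The proof rests on the following classical lemma.

\begin{lemma}\label{lem:sphere}
Let $m,r\ge1$. The first $m$ coordinates of a uniformly distributed unit vector in $\LL^{m+r}$ have the density
\[
\frac{A(\beta r)}{A(\beta(m+r))}\,\big(1-\|\mathbf w\|^2\big)^{\beta r/2-1},\qquad \mathbf w\in\LL^m,\ \|\mathbf w\|<1 .
\]
\end{lemma}

\begin{IEEEproof}
Write the vector as $(\mathbf w,\rho\mathbf v)$, where $\rho=\sqrt{1-\|\mathbf w\|^2}$ and $\mathbf v$ is a unit vector in $\LL^r$. The area element of the sphere is
$\sqrt{1+\|\nabla\rho\|^2}\,\rho^{\beta r-1}d\mathbf w\,d\mathbf v=\rho^{\beta r-2}d\mathbf w\,d\mathbf v$.
Integrate over $\mathbf v$ and divide by the total area.
\end{IEEEproof}

When $\beta r=2$ the density is constant. This is Archimedes' theorem in arbitrary dimension.

\begin{IEEEproof}[Proof of Theorem \ref{thm:vol}]
If $p=n$, the manifold is a point and $c_{n,n,\beta}=1$. Assume therefore that $m=n-p\ge1$.

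\emph{Step 1: The distance is a Euclidean norm.}
Draw $\mathbf u_1,\dots,\mathbf u_p\in\LL^n$ in turn, with $\mathbf u_k$ uniform on the unit sphere of $E_k=\{\mathbf u_1,\dots,\mathbf u_{k-1}\}^\perp$. This produces the unique invariant distribution on orthonormal $p$-tuples. In particular, reordering the vectors does not change their joint law, and their span $Q$ has law $\mu$.

Center the ball at the span $P$ of the first $p$ coordinate vectors. Let $\Pi:\LL^n\to\LL^m$ keep the last $m$ coordinates, and put $\mathbf z_k=\Pi\mathbf u_k$ and $\mathbf Z=(\mathbf z_1,\dots,\mathbf z_p)\in\LL^{m\times p}\cong\RR^t$. By (\ref{eq:dc}), $d_c(P,Q)=\|\mathbf Z\|$. Hence
\begin{equation}
\mu(B(\delta))=\Pr\{\|\mathbf Z\|\le\delta\}.\label{eq:prob}
\end{equation}

\emph{Step 2: Each column is the projection of a sphere.}
Condition on $\mathbf u_1,\dots,\mathbf u_{k-1}$. The restriction $T$ of $\Pi$ to $E_k$ satisfies
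\[
TT^\dagger=\Pi\Big(\mathbf I-\sum_{j<k}\mathbf u_j\mathbf u_j^\dagger\Big)\Pi^\dagger
=\mathbf I-\sum_{j<k}\mathbf z_j\mathbf z_j^\dagger\triangleq\mathbf S_k .
\]
If $\mathbf S_k$ is positive definite, then $\mathbf S_k^{-1/2}T$ has orthonormal rows. So $\mathbf w_k=\mathbf S_k^{-1/2}\mathbf z_k$ consists of $m$ orthonormal coordinates of $\mathbf u_k$ in $E_k$, and has the density in Lemma~\ref{lem:sphere} with $r=p-k+1$. Positive definiteness holds almost surely by induction, since $\mathbf S_1=\mathbf I$, $\|\mathbf w_k\|<1$ and
\begin{equation}
\mathbf S_{k+1}=\mathbf S_k^{1/2}(\mathbf I-\mathbf w_k\mathbf w_k^\dagger)\mathbf S_k^{1/2}.\label{eq:S}
\end{equation}
The conditional density of $\mathbf z_k=\mathbf S_k^{1/2}\mathbf w_k$ involves the earlier vectors only through $\mathbf z_1,\dots,\mathbf z_{k-1}$. Multiplying these densities shows that $\mathbf Z$ has the density
\begin{equation}
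f(\mathbf Z)=\kappa\prod_{k=1}^p\frac{(1-\|\mathbf w_k\|^2)^{\beta(p-k+1)/2-1}}{(\det\mathbf S_k)^{\beta/2}},
\qquad
\kappa=\prod_{k=1}^p\frac{A(\beta(p-k+1))}{A(\beta(n-k+1))},\label{eq:f}
\end{equation}
on the set where every $\|\mathbf w_k\|<1$. This set contains the open ball $\Omega=\{\|\mathbf Z\|<1\}$, because there the eigenvalues of $\mathbf S_k$ are at least $1-\sum_{j<k}\|\mathbf z_j\|^2>\|\mathbf z_k\|^2$. The function $f$ is continuous on $\Omega$, and $f(\mathbf 0)=\kappa$.

\emph{Step 3: Symmetry.}
Let $\LL=\CC$. The last column $\mathbf z_p$ enters (\ref{eq:f}) only through $1-\|\mathbf w_p\|^2$, whose exponent is zero. Thus on $\Omega$ the function $f$ does not depend on the last column. But it is symmetric in the columns, being continuous and the density of an exchangeable law. So it depends on none of them. Setting the columns to zero one at a time, which never leaves $\Omega$, gives $f=\kappa$ throughout $\Omega$.

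Let $\LL=\RR$. As $\mathbf Z\to\mathbf 0$, both $\mathbf I-\mathbf S_k$ and $\|\mathbf w_k\|^2$ are $O(\|\mathbf Z\|^2)$. Hence $f=\kappa\,(1+O(\|\mathbf Z\|^2))$.

By (\ref{eq:prob}), the volume is $\kappa\omega_t\delta^t$ over $\CC$ and $\kappa\omega_t\delta^t(1+O(\delta^2))$ over $\RR$. The value $\delta=1$ is included because $\mathbf Z$ has a density. The powers of $\pi$ cancel in $\kappa\omega_t$, leaving (\ref{eq:c}).
\end{IEEEproof}

Two small cases serve as checks.

\begin{example}
For complex lines the proof is Archimedes' theorem itself, and gives the volume $\delta^{2(n-1)}$ found in \cite{MSEA}.
\end{example}

\begin{example}
In $\Gr_{4,2}(\CC)$ one has $\kappa=12/\pi^4$ and $\omega_8=\pi^4/24$. The volume is $\delta^8/2$, in agreement with \cite{PWTC}.
\end{example}

The version of the theorem in \cite{DLR08} allows the center to have a larger dimension, with $d_c$ still given by (\ref{eq:dc}), and includes a second-order term. The same argument covers it.

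\begin{cor}
Let $1\le p\le q<n$ and $0<\delta\le1$. Put $\tau=\beta p(n-q)$ and $\alpha=\beta(q-p+1)/2-1$. The planes of $\Gr_{n,p}(\LL)$ within distance $\delta$ of a fixed $q$-dimensional plane have measure
\[
\frac{\delta^{\tau}}{\Gamma(1+\tau/2)}
\left(\prod_{k=1}^p\frac{\Gamma(\beta(n-k+1)/2)}{\Gamma(\beta(q-k+1)/2)}\right)
\Big(1-\frac{\alpha\tau}{\tau+2}\,\delta^2+O(\delta^4)\Big).
\]
The last factor is exactly $1$ when $\alpha=0$.
\end{cor}

\begin{IEEEproof}
Run Steps 1 and 2 with $P$ spanned by the first $q$ coordinate vectors and $m=n-q$. This replaces $p-k+1$ by $q-k+1$ in (\ref{eq:f}), so the exponent of $1-\|\mathbf w_p\|^2$ becomes $\alpha$. By (\ref{eq:S}), $\det(\mathbf I-\mathbf Z\mathbf Z^\dagger)=(1-\|\mathbf w_p\|^2)\det\mathbf S_p$. Therefore the symmetric function $f/\det(\mathbf I-\mathbf Z\mathbf Z^\dagger)^\alpha$ does not depend on the last column, and is constant on $\Omega$ as in Step 3. This recovers the classical block density on $\Omega$:
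\[
f(\mathbf Z)=\kappa\det(\mathbf I-\mathbf Z\mathbf Z^\dagger)^\alpha .
\]
Near the origin it equals $\kappa(1-\alpha\|\mathbf Z\|^2+O(\|\mathbf Z\|^4))$. The mean of $\|\mathbf Z\|^2$ over the ball of radius $\delta$ in $\RR^\tau$ is $\tau\delta^2/(\tau+2)$, and the claim follows.
\end{IEEEproof}

\section{Quantization Bounds}

For completeness, this section deduces the quantization bounds of \cite{DLR05}. The covering and random coding ideas are those of that paper. Assume $p<n$, write $c=c_{n,p,\beta}$, and let $\lesssim$ denote an inequality up to a factor $1+o(1)$.

\begin{cor}
As $\delta\to0$, the largest size $K$ of a code with minimum distance at least $\delta$ satisfies
\[
c^{-1}\delta^{-t}\lesssim K\lesssim c^{-1}(\delta/2)^{-t}.
\]
\end{cor}

\begin{IEEEproof}
Around the points of a largest code, the balls of radius $\delta$ cover the manifold and the open balls of radius $\delta/2$ are disjoint. Apply Theorem~\ref{thm:vol}.
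\end{IEEEproof}

\begin{thm}[Dai, Liu and Rider]
As $K\to\infty$,
\[
\frac t{t+2}\,(cK)^{-2/t}\lesssim D^*(K)\lesssim\frac{2\,\Gamma(2/t)}t\,(cK)^{-2/t}.
\]
\end{thm}

\begin{IEEEproof}
Put $F(x)=\mu(B(\sqrt x))$. For any code of size $K$, the union bound shows that the squared distance from $Q$ to the code exceeds $x$ with probability at least $1-KF(x)$. For $K$ independent codewords with law $\mu$, this probability is $(1-F(x))^K$. Hence
\[
\int_0^p\big(1-KF(x)\big)_+\,dx\le D^*(K)\le\int_0^p\big(1-F(x)\big)^K dx .
\]
Substitute $x=(cK)^{-2/t}y$. By Theorem~\ref{thm:vol}, $KF(x)\to y^{t/2}$ for each fixed $y$. Since $F$ is nondecreasing, the theorem also gives an $\epsilon>0$ with $F(x)\ge\epsilon cx^{t/2}$ on $[0,p]$. Both integrands are therefore at most $\exp(-\epsilon y^{t/2})$. By dominated convergence, the two integrals multiplied by $(cK)^{2/t}$ tend to $\int_0^1(1-y^{t/2})\,dy=t/(t+2)$ and $\int_0^\infty\exp(-y^{t/2})\,dy=2\Gamma(2/t)/t$.
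\end{IEEEproof}

\section{Conclusion}

This paper derives the volume formula of Dai, Liu and Rider from the projection of a sphere. The chordal distance to a random plane is the Euclidean norm of a block of a random orthonormal basis. The density of that block at the origin is a ratio of products of sphere areas, which gives the constant over both fields. Over $\CC$, Archimedes' theorem and the symmetry of the columns make the density constant on the unit ball, which explains why the formula is exact up to radius one.

\section*{Appendix: The Integral Form of the Real Constant}

With $s=\min(p,n-p)$, the real constant is written in \cite{DLR05} as $2^{-s}V_{n,s,1}J$, where
\[
V_{n,s,1}=\prod_{i=1}^s\frac{A(s-i+1)^2A(n-s-i+1)}{2A(n-i+1)},\qquad
J=\int\limits_{\substack{x_1\ge\dots\ge x_s\ge0\\ x_1+\dots+x_s\le1}}
\prod_{i<j}(x_i-x_j)\prod_{i=1}^sx_i^{(n-2s-1)/2}\,dx .
\]
(For $p>n/2$, the upper limit $p$ printed there on the product over $i<j$ should be $n-p$.) We check that this equals (\ref{eq:c}). Both are $1$ when $s=0$, and both are unchanged by $p\mapsto n-p$. So assume $1\le p\le m=n-p$.

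The check is the standard passage to singular values in Euclidean space, whose proof we include. If $\phi$ is a nonnegative measurable function of the squared singular values $x_1\ge\dots\ge x_p$ of $\mathbf Z$, then
\begin{equation}
\int_{\RR^{m\times p}}\phi\,d\mathbf Z=\left(\prod_{i=1}^p\frac{A(m-i+1)A(p-i+1)}4\right)
\int\limits_{x_1\ge\dots\ge x_p\ge0}\phi\,\prod_{i<j}(x_i-x_j)\prod_{i=1}^px_i^{(m-p-1)/2}\,dx.\label{eq:svd}
\end{equation}

For $p=1$ this is integration in polar coordinates. Let $p>1$. Outside a null set the largest singular value $\sigma$ is simple, and its unit singular vectors $\mathbf u\in\RR^m$ and $\mathbf v\in\RR^p$ are unique up to a common sign. Locally, complete them smoothly to orthogonal matrices $\mathbf U$ and $\mathbf V$ with first columns $\mathbf u$ and $\mathbf v$. Then $\mathbf Z=\mathbf U\,\mathrm{diag}(\sigma,\mathbf Y)\mathbf V^T$, where $\mathbf Y$ ranges over the $(m-1)\times(p-1)$ matrices with all singular values below $\sigma$.

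Write $\mathbf U^Td\mathbf u=(0,\xi)$ and $\mathbf V^Td\mathbf v=(0,\eta)$, so that $\xi$ and $\eta$ are orthonormal coordinates on the tangent spaces of the two spheres. Since $\mathbf U^Td\mathbf U$ and $\mathbf V^Td\mathbf V$ are skew-symmetric,
\[
\mathbf U^T(d\mathbf Z)\mathbf V=
\begin{pmatrix}d\sigma&(\sigma\eta-\mathbf Y^T\xi)^T\\ \sigma\xi-\mathbf Y\eta&d\mathbf Y+*\end{pmatrix},
\]
where $*$ is linear in $\xi$ and $\eta$. The Jacobian is thus
\[
\det\begin{pmatrix}\sigma\mathbf I_{m-1}&-\mathbf Y\\-\mathbf Y^T&\sigma\mathbf I_{p-1}\end{pmatrix}
=\sigma^{m-p}\det(\sigma^2\mathbf I-\mathbf Y^T\mathbf Y)=x_1^{(m-p)/2}\prod_{j>1}(x_1-x_j).
\]
The pairs $\pm(\mathbf u,\mathbf v)$ contribute $A(m)A(p)/2$, and $d\sigma=dx_1/(2\sqrt{x_1})$. Induction applied to $\mathbf Y$, for which $m-p$ is unchanged, proves (\ref{eq:svd}).

Taking $\phi$ to be the indicator of $\sum_ix_i\le1$ gives
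\[
\omega_t=4^{-p}J\prod_{i=1}^pA(n-p-i+1)A(p-i+1).
\]
Multiplying by $\kappa$ from (\ref{eq:f}) yields $c_{n,p,1}=\kappa\omega_t=2^{-p}V_{n,p,1}J$, as required.

\begin{thebibliography}{99}

\bibitem{MSEA}
K.~K. Mukkavilli, A.~Sabharwal, E.~Erkip, and B.~Aazhang, ``On beamforming with finite rate feedback in multiple-antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp. 2562--2579, 2003.

\bibitem{BN}
A.~Barg and D.~Y. Nogin, ``Bounds on packings of spheres in the Grassmann manifold,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~9, pp. 2450--2454, 2002.

\bibitem{DLR05}
W.~Dai, Y.~Liu, and B.~Rider, ``Quantization bounds on Grassmann manifolds of arbitrary dimensions and MIMO communications with feedback,'' in \emph{Proc. IEEE GLOBECOM}, 2005; arXiv:0705.2272.

\bibitem{DLR08}
W.~Dai, Y.~Liu, and B.~Rider, ``Quantization bounds on Grassmann manifolds and applications to MIMO communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, 2008; arXiv:cs/0603039.

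\bibitem{James}
A.~T. James, ``Normal multivariate analysis and the orthogonal group,'' \emph{Ann. Math. Statist.}, vol.~25, no.~1, pp. 40--75, 1954.

\bibitem{PWTC}
R.-A. Pitaval, L.~Wei, O.~Tirkkonen, and J.~Corander, ``Volume of metric balls in high-dimensional complex Grassmann manifolds,'' arXiv:1508.00256.

\bibitem{Henkel}
O.~Henkel, ``Sphere-packing bounds in the Grassmann and Stiefel manifolds,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~10, pp. 3445--3456, 2005.

\bibitem{PWTH}
R.-A. Pitaval, L.~Wei, O.~Tirkkonen, and C.~Hollanti, ``Density of spherically-embedded Stiefel and Grassmann codes,'' arXiv:1607.03132.

\bibitem{Khatri}
C.~G. Khatri, ``A note on Mitra's paper `A density-free approach to the matrix variate beta distribution','' \emph{Sankhy\=a Ser.~A}, vol.~32, 1970.

\bibitem{Eaton}
M.~L. Eaton, \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.

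\bibitem{ZS}
K.~\.Zyczkowski and H.-J. Sommers, ``Truncations of random unitary matrices,'' \emph{J. Phys.~A}, vol.~33, 2000; arXiv:chao-dyn/9910032.

\bibitem{Collins}
B.~Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' \emph{Probab. Theory Related Fields}, vol.~133, 2005.

\bibitem{Forrester}
P.~J. Forrester, ``Quantum conductance problems and the Jacobi ensemble,'' \emph{J. Phys.~A}, vol.~39, 2006; arXiv:math-ph/0601024.

\bibitem{Lu}
G.~Lu, ``Gromov--Witten invariants and pseudo symplectic capacities,'' \emph{Israel J. Math.}, vol.~156, 2006; arXiv:math/0103195.

\bibitem{Hua}
L.~K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}. American Mathematical Society, 1963.

\end{thebibliography}

\end{document}
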